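# Gromov–Uhlenbeck compactness by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lipyanskiy's compactness theorem for instantons matched with holomorphic curves. If the energy is small, the curve continues holomorphically across the matching line. The instanton is then described by a Hermitian metric solving a Dirichlet problem, which the maximum principle controls. This one argument gives compactness, boundary regularity and removal of boundary singularities. We also give a short proof of the accompanying mean value inequality.

## 1. Introduction

Let $\Sigma$ be a closed connected Riemann surface with a Kähler metric, and let $E\to\Sigma$ be a Hermitian bundle of rank two and odd degree. Connections on $E$ and its pullbacks are unitary and induce a fixed connection on $\det E$. Gauge transformations have determinant one. The symbol $F$ denotes trace-free curvature, and *flat* means $F=0$.

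Write $\mathcal A$ for the smooth connections on $E$ and $\mathcal A_{\rm fl}$ for the flat ones. The quotient $M$ of $\mathcal A_{\rm fl}$ by the gauge group is a compact Kähler manifold, with the $L^2$ metric and the complex structure given by the Hodge star [AB].

Let $D_R\subset\mathbb C$ be the open disc of radius $R$, with coordinate $z=s+it$. Put
$$D_R^\pm=D_R\cap\{\pm s>0\},\qquad I_R=D_R\cap\{s=0\},\qquad \hat D_R^\pm=D_R^\pm\cup I_R .$$
For a connection $A$ over part of $\mathbb C\times\Sigma$, let $\alpha(z)$ denote its restriction to the slice $\{z\}\times\Sigma$.

A **matched pair** on $D_R$ consists of a holomorphic map $u:\hat D_R^-\to M$ and an anti-self-dual (ASD) connection $A$ on $\hat D_R^+\times\Sigma$, such that $\alpha(z)$ is flat and represents $u(z)$ for all $z\in I_R$. Pairs are smooth unless stated otherwise. The energy is
$$\mathcal E(u,A)=\tfrac12\int|du|^2+\tfrac12\int|F_A|^2 .$$

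**Theorem 1 (Lipyanskiy [L]).** *There is $\hbar>0$, depending only on $\Sigma$ and $E$, with the following property. Let $(u_i,A_i)$ be matched pairs on $D_R$ of class $W^{1,p}_{\rm loc}$, $p>2$, with bounded energy. After passing to a subsequence, there is a finite collection $S$ of points of $D_R^-$, points of $D_R^+\times\Sigma$, and points $z\in I_R$ together with their slices $\{z\}\times\Sigma$, such that:*

1. *The maps $u_i$ converge in $C^\infty_{\rm loc}$ on $\hat D_R^-\setminus S$. After gauge transformations, the $A_i$ converge in $C^\infty_{\rm loc}$ on $(\hat D_R^+\times\Sigma)\setminus S$. The limit $(u_\infty,A_\infty)$ is matched off $S$.*
2. *Energy at least $\hbar$ is lost at each element of $S$. In particular,* $\mathcal E(u_\infty,A_\infty)+\hbar\,\#S\le\liminf\mathcal E(u_i,A_i)$.

The convergence holds up to the matching line $I_R$, which is where the difficulty lies.

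### Previous work

The proof in [L] has three stages:

- a boundary mean value inequality for the slicewise energy;
- Uhlenbeck's weak compactness theorem and Coulomb–Neumann gauge fixing on a manifold with boundary;
- a component-by-component bootstrap, which uses weak Neumann problems and Cauchy–Riemann equations in Banach spaces with Lagrangian boundary conditions.

Removal of boundary singularities requires a further argument, with a Chern–Simons isoperimetric inequality and a borderline extension theorem for gauge transformations.

The standard reference is now Daemi–Fukaya–Lipyanskiy [DFL, §§3–4], whose authors describe their treatment as essentially that of [L]. Both build on Wehrheim's work on instantons with Lagrangian boundary conditions; see [W1]. Fukaya [F] earlier treated a related equation with a degenerate metric. Wuebben [Wu] proves small-energy regularity for the genus one boundary condition, where $M$ is a point.

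### What is new

We replace all of these stages by one local theorem, which assumes no regularity of $A$ at the boundary.

Call $(u,A)$ **weakly matched** on $D_R$ if $u$ is holomorphic on $D_R^-$, the connection $A$ is smooth and ASD on $D_R^+\times\Sigma$, and there is a finite set $Z\subset I_R$ as follows. The map $u$ extends continuously to $I_R\setminus Z$, and
$$\operatorname{dist}_{L^2}\big(\alpha(z),u(z_0)\big)\to0\quad\text{as } z\to z_0,\qquad\text{for each } z_0\in I_R\setminus Z .$$
Here $u(z_0)$ is regarded as a gauge orbit in $\mathcal A$.

**Theorem 2.** *There is $\hbar>0$ such that for each $R\in(0,1]$ there are constants $r>0$ and $C_0,C_1,\dots$ with the following property. Let $(u,A)$ be weakly matched on $D_R$ with energy $\epsilon^2<\hbar$. Then $u|_{D_r^-}$ extends to a holomorphic map $v:D_r\to M$. Over $D_r^+\times\Sigma$, the connection $A$ is gauge equivalent to a connection $A'$ which is smooth up to $I_r\times\Sigma$ and matched with $v$. For all $m$,*
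$$\|dv\|_{C^m(D_r)}+\|A'-\alpha_0\|_{C^m(\hat D_r^+\times\Sigma)}\le C_m\,\epsilon ,$$
*where $\alpha_0$ belongs to a fixed $C^\infty$-compact set of flat connections on $\Sigma$.*

Beyond the standard facts in §2, the proof uses one contraction mapping, Morera's theorem, and estimates for the scalar Laplacian. Theorem 1, regularity and removal of singularities follow directly (§5). The mean value inequality of [L] is not needed for any of them. We prove it separately in §6.

Several ingredients have precedents. Projecting the slices of an instanton to a holomorphic curve is familiar from adiabatic limits, where the slices have small curvature; see [Du]. We have no such curvature bound, and use $L^2$-closeness instead (Lemma 3). Mrowka and Wehrheim [MW] proved an $L^2$ slice theorem for the unitary gauge group; ours concerns the complex gauge group. The Dirichlet problem for Hermitian metrics and its maximum principle are due to Donaldson [D]. The gradient estimate in Step 5 uses a device of Heinz [H].

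The method uses the standard complex structure of $M$, as does Theorem 1. It does not address the regularity theorem of [DFL] for general almost complex targets.

## 2. Standard facts

Our Laplacian has the sign of $\partial_s^2+\partial_t^2$. The symbol $\|\cdot\|$ denotes the $L^2(\Sigma)$ norm. Constants $C$ depend only on $\Sigma$ and $E$ unless stated otherwise.

Write $A=\alpha+\phi\,ds+\psi\,dt$ and
$$b_s=\partial_s\alpha-d_\alpha\phi,\qquad b_t=\partial_t\alpha-d_\alpha\psi,\qquad c=\partial_s\psi-\partial_t\phi+[\phi,\psi].$$
The ASD equation is
$$b_s+*b_t=0,\qquad c+*F_\alpha=0. \tag{1}$$
These two equations say that $F_A^{0,2}=0$ and that $F_A$ is orthogonal to the Kähler form.

**Interior theory** ([DK, §4.4], [MS, Ch. 4 and App. B]). There are $\hbar_0,\ell_0\in(0,1]$ as follows. An ASD connection of energy less than $\hbar_0$ on a ball $U_\ell(y)\subset\mathbb C\times\Sigma$ with $\ell\le\ell_0$, and a holomorphic map $u:D_\ell\to M$ of energy less than $\hbar_0$, satisfy
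$$|F_A(y)|^2\le C\ell^{-4}\int_{U_\ell(y)}|F_A|^2,\qquad |du(0)|^2\le C\ell^{-2}\int_{D_\ell}|du|^2. \tag{2}$$
Sequences of such solutions subconverge smoothly on smaller balls, modulo gauge. Solutions of class $W^{1,p}$, $p>2$, are smooth in the interior, modulo gauge. Isolated interior singularities of finite energy are removable.

**Patching** ([DK, §4.4.2]). Suppose every point has a neighbourhood on which a sequence of connections is $C^\infty$-precompact modulo gauge. Then a subsequence converges in $C^\infty_{\rm loc}$ after global gauge transformations. The proof uses only cutoffs and the first-order equation for transition functions, so it applies equally on manifolds with boundary.

**Complex gauge transformations** ([AB], [DK, Ch. 6]). The group $\mathcal G^c$ of smooth sections of $SL(E)$ acts on $\mathcal A$ by $\bar\partial_{g\cdot\alpha}=g\,\bar\partial_\alpha\, g^{-1}$. The same formula defines an action in four dimensions. Put $\mathcal A^s=\mathcal G^c\cdot\mathcal A_{\rm fl}$. By the Narasimhan–Seshadri theorem this is the stable locus, but we need only the following two facts.

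**(a)** For $\alpha\in\mathcal A^s$, the holomorphic endomorphisms of $(E,\bar\partial_\alpha)$ are scalars. An element of $\mathcal G^c$ taking one flat connection to another is unitary. Hence there is a unique positive Hermitian $k(\alpha)\in\mathcal G^c$ such that $k(\alpha)\cdot\alpha$ is flat. The map
$$\pi:\mathcal A^s\to M,\qquad \pi(\alpha)=[k(\alpha)\cdot\alpha],$$
is $\mathcal G^c$-invariant.

**(b)** The set $\mathcal A^s$ is open in the $C^\infty$ topology, and $k$ and $\pi$ are smooth. The differential $d\pi$ is complex linear. At a flat connection it is the harmonic projection.

Fact (a) holds because flat connections on $E$ are irreducible and holomorphic sections of flat unitary bundles are parallel. Fact (b) follows from the implicit function theorem at a flat connection, together with the $\mathcal G^c$-action.

Fix a finite union $\mathcal K$ of compact smooth families of flat connections that meets every flat gauge orbit. For $\alpha_0\in\mathcal K$, let $H$ be the finite-dimensional space of $\alpha_0$-harmonic trace-free $(0,1)$-forms. For $x\in H$ define $\alpha_x$ by $\bar\partial_{\alpha_x}=\bar\partial_{\alpha_0}+x$. Fact (b) and compactness give:

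**(c)** On a ball about $0\in H$, the map $x\mapsto\pi(\alpha_x)$ is a bi-Lipschitz holomorphic chart of $M$. The section $k(\alpha_x)$ is smooth in $x$, with all derivatives bounded, and $k(\alpha_0)=1$. The radius and the bounds are uniform over $\mathcal K$.

## 3. Two lemmas

The first lemma says that $\mathcal A^s$ contains a uniform $L^2$-neighbourhood of $\mathcal A_{\rm fl}$. The idea is to solve for the complex gauge transformation in $W^{1,4/3}$, using an equation that does not involve its inverse. Invertibility then comes from the determinant.

For $g\in SL(E)$, let $|g|$ be the pointwise operator norm. Note that $|g|=|g^{-1}|\ge1$.

**Lemma 3.** *There are $\delta,C>0$ such that for every flat $\alpha_0$, the ball $\{\alpha\in\mathcal A:\|\alpha-\alpha_0\|<\delta\}$ lies in $\mathcal A^s$. On this ball $\pi$ is $C$-Lipschitz for the $L^2$ norm, and*
$$\int_\Sigma\log|k(\alpha)|\le C\|\alpha-\alpha_0\| .$$

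*Proof.* By gauge invariance we may take $\alpha_0\in\mathcal K$. Write $\bar\partial_\alpha=\bar\partial_{\alpha_0}+a$. Let $\tilde H\supset H$ be the space of all harmonic $(0,1)$-forms with values in $\operatorname{End}E$. We seek an endomorphism $g=1+\xi$ and a form $x\in\tilde H$ with
$$\bar\partial_{\alpha_0}g=ga-xg,\qquad\text{that is,}\qquad \bar\partial_{\alpha_0}\xi+x=a+\xi a-x\xi . \tag{3}$$
By Hodge theory and (a), the operator $L(\xi,x)=\bar\partial_{\alpha_0}\xi+x$ is an isomorphism
$$\Big\{\xi\in W^{1,4/3}(\operatorname{End}E):\int_\Sigma\operatorname{tr}\xi=0\Big\}\oplus\tilde H\longrightarrow L^{4/3}(\Lambda^{0,1}\otimes\operatorname{End}E).$$
The spaces $\tilde H$ have constant dimension, so $L^{-1}$ is bounded uniformly over $\mathcal K$. Since $W^{1,4/3}\subset L^4$,
$$\|\xi a\|_{L^{4/3}}+\|x\xi\|_{L^{4/3}}\le C\|\xi\|_{W^{1,4/3}}\big(\|a\|+\|x\|\big).$$
For small $\delta$, the map $(\xi,x)\mapsto L^{-1}(a+\xi a-x\xi)$ is therefore a contraction of a ball of radius $C\delta$. Its fixed point is a Lipschitz function of $a\in L^2$ and vanishes when $a=0$. In particular,
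$$\|\xi\|_{L^4}+\|x\|\le C\|a\| .$$
Equation (3) is linear and elliptic in $g$, with smooth coefficients, so $g$ is smooth.

Put $\varphi=\det g$ and $\tau=\operatorname{tr}x$. Then $\|\varphi-1\|_{L^1}\le C\|a\|$. Since $\operatorname{tr}a=0$, equation (3) gives $\bar\partial\varphi=-\varphi\tau$. The form $\bar\tau$ is holomorphic, so Stokes' theorem gives $\int\varphi\,\tau\wedge\bar\tau=0$. Hence
$$\|\tau\|^2\le C\|\varphi-1\|_{L^1}\|\tau\|_{L^\infty}^2\le C\delta\|\tau\|^2 .$$
For small $\delta$ this forces $\tau=0$. Thus $x\in H$, and $\varphi$ is a constant with $|\varphi-1|\le C\|a\|$.

It follows that $\hat g=\varphi^{-1/2}g$ lies in $\mathcal G^c$, with $\hat g\cdot\alpha=\alpha_x$ and $\|\hat g-1\|_{L^1}\le C\|a\|$. By (c), $\alpha\in\mathcal A^s$, and $\pi(\alpha)=\pi(\alpha_x)$ is Lipschitz in $a$. By (a), $k(\alpha)$ and $k(\alpha_x)\hat g$ differ by a unitary factor. Therefore
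$$\log|k(\alpha)|\le\log|k(\alpha_x)|+\log|\hat g|\le C\|x\|+|\hat g-1| .$$
Integrate over $\Sigma$. ∎

**Lemma 4.** *Let $w\ge0$ be continuous and subharmonic on $D_r^+\times\Sigma$. Suppose that $m(z)=\int_\Sigma w(z,\cdot)$ is at most $N$, and tends to $0$ at every point of $I_r$ outside a finite set $Z$. Then $w\le C(r)Ns$ on $D_{r/4}^+\times\Sigma$.*

*Proof.* First suppose that $w$ extends continuously by zero to $I_r\times\Sigma$. Its extension by zero to $D_r\times\Sigma$ is then subharmonic. The mean value inequality gives $w\le C(r)N$ on $D_{r/2}\times\Sigma$. Let $\chi(z)$ be the bounded harmonic function on $D_{r/2}^+$ equal to $1$ on the arc and $0$ on the diameter. The maximum principle gives $w\le C(r)N\chi$, and $\chi\le Cs/r$ on $D_{r/4}^+$.

In general, apply the heat operator of $\Sigma$ to each slice. The function $w_\tau=e^{\tau\Delta_\Sigma}w$ is subharmonic, because the heat operator preserves positivity and commutes with $\Delta$. It has the same slice integrals as $w$, and $0\le w_\tau\le C(\tau)\,m$. So for $\theta>0$ the first case applies, with the same $N$, to
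$$\max\Big(0,\ w_\tau+\theta\sum_{\zeta\in Z}\log\frac{|z-\zeta|}{2r}\Big).$$
Let $\theta\to0$ and then $\tau\to0$. ∎

## 4. Proof of Theorem 2

The constant $\hbar\le\hbar_0$ is chosen in Steps 1 and 2, where no constant depends on $R$.

### Step 1. The slices are $L^2$-close to flat connections

Put
$$f(z)=\|F_A\|_{L^2(\{z\}\times\Sigma)},\qquad \sigma(z)=\operatorname{dist}_{L^2}(\alpha(z),\mathcal A_{\rm fl}),$$
where $f$ includes all components of $F_A$. Then $\int f^2\le2\epsilon^2$, and $\sigma$ tends to $0$ at the points of $I_R\setminus Z$.

Over a segment in $D_R^+$, we can gauge away the component of $A$ along the segment. The slices then move with $L^2$-speed at most $f$. Since $\sigma$ is gauge invariant, its change along the segment is at most the integral of $f$.

For $z\in D_{R/2}^+$, apply (2) on the balls of radius $\ell_0s$ centred on $\{z\}\times\Sigma$, and integrate over the centres. The centres of those balls that contain a given point fill an area $O(s^2)$. Hence
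$$f(z)\le C\epsilon/s. \tag{4}$$

Now let $(s,t)\in D_{R/4}^+$. By Cauchy–Schwarz, the integral of $f$ over the square $(0,s)\times(t,t+s)$ is at most $\sqrt2\,\epsilon s$. So there is $t'\in(t,t+s)$, with $(0,t')\notin Z$, such that
$$\sigma(s,t')\le\int_0^sf(s',t')\,ds'\le\sqrt2\,\epsilon .$$
Moving from $(s,t')$ to $(s,t)$ and using (4), we obtain
$$\sigma\le C\epsilon\quad\text{on }D_{R/4}^+. \tag{5}$$
Choose $\hbar$ so that the right side is less than $\delta$.

### Step 2. The curve continues across the matching line

By Lemma 3 we may define $v=\pi\circ\alpha$ on $D_{R/4}^+$. Put $v=u$ on $D_{R/4}^-$.

Gauge invariance of $\pi$ gives $\partial_sv=d\pi(b_s)$ and $\partial_tv=d\pi(b_t)$ on $D_{R/4}^+$. By (1) and (b), $v$ is holomorphic there. The Lipschitz bound in Lemma 3 gives $|dv|\le Cf$. Together with weak matching, it also shows that $v$ extends continuously across $I_{R/4}\setminus Z$.

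By Morera's theorem, $v$ is holomorphic on $D_{R/4}\setminus Z$. Its energy is at most $C\epsilon^2$, so the points of $Z$ are removable.

For small $\hbar$, estimate (2) gives $|dv|\le C\epsilon/R$ on $D_{R/8}$. Let $\alpha_0\in\mathcal K$ represent $v(0)$. After decreasing $\hbar$ for the last time, $v(D_{R/8})$ lies in the chart (c). Thus
$$v(z)=\pi(\alpha_{x(z)}),\qquad x:D_{R/8}\to H\ \text{holomorphic},\qquad \|x(z)\|\le C\epsilon .$$

*For the rest of this section, constants may depend on $R$.* Put $r_0=R/16$. By Cauchy's estimates, every derivative of $x$ is $O(\epsilon)$ on $D_{r_0}$. This proves the assertions about $v$.

### Step 3. The equation for the metric

The connection on $D_{r_0}\times\Sigma$ with slices $\alpha_{x(z)}$ and $\phi=\psi=0$ has $F^{0,2}=0$, because $x$ is holomorphic. Act on it by the four-dimensional complex gauge transformation $k(\alpha_{x(z)})$, and call the result $B$. Then $F_B^{0,2}=0$, and the slices $\beta(z)$ of $B$ are flat and represent $v(z)$. By (c),
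$$\|B-\alpha_0\|_{C^m(D_{r_0}\times\Sigma)}\le C_m\epsilon\quad\text{for all }m. \tag{6}$$

For $z\in D_{r_0}^+$ we have $\pi(\beta(z))=\pi(\alpha(z))$. So $\alpha(z)=g(z)\cdot\beta(z)$ for some $g(z)\in\mathcal G^c$. By (a), $g(z)$ spans the kernel of the $\bar\partial$-operator on $\operatorname{Hom}\big((E,\beta(z)),(E,\alpha(z))\big)$. These one-dimensional kernels vary smoothly with $z$, and the condition $\det g=1$ fixes $g$ up to sign. Since $D_{r_0}^+$ is simply connected, we may take $g$ smooth.

The connections $A$ and $g\cdot B$ have the same slices, so their $\bar\partial$-operators differ by $\zeta\,d\bar z$ with $\zeta$ trace-free. Both have $F^{0,2}=0$, so $\zeta$ is holomorphic on each slice. By (a), $\zeta=0$. Therefore
$$A=g\cdot B\quad\text{on }D_{r_0}^+\times\Sigma .$$

Put $h=g^*g$. Then $g^{-1}\circ d_A\circ g=d_B+h^{-1}\partial_Bh$, so
$$g^{-1}F_Ag=F_B+\bar\partial_B(h^{-1}\partial_Bh).$$
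Let $\nabla$ be the covariant derivative of $B$, and put $\Delta_B=-\nabla^*\nabla$. In holomorphic normal coordinates $z_1,z_2$ at a point, the second equation in (1) becomes
$$\sum_j\nabla_{\bar j}(h^{-1}\nabla_jh)=K,\qquad K=\sum_jF_B(\partial_{z_j},\partial_{\bar z_j}).$$
The endomorphism $K$ is Hermitian, and by (6) it is $O(\epsilon)$ in every $C^m$ norm. Expand the left side, multiply by $h$, and add the adjoint equation. This gives
$$\Delta_Bh=4\sum_j(\nabla_jh)^*h^{-1}\nabla_jh+2(hK+Kh). \tag{7}$$

### Step 4. The maximum principle

Let $\lambda\ge1$ be the largest eigenvalue of $h$. At a point $y$, choose a unit eigenvector $\xi$ for $\lambda$, and extend it by parallel transport along geodesics from $y$. Then $\nabla\xi$ and $\Delta_B\xi$ vanish at $y$. The smooth function $q=\langle h\xi,\xi\rangle$ satisfies $q\le\lambda$, with equality at $y$. At $y$, equation (7) gives
$$\Delta q\ \ge\ \frac4q\sum_j|(\nabla_jh)\xi|^2-4|K|q\ \ge\ \frac{|dq|^2}{q}-4|K|q .$$
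That is, $\Delta\log q\ge-4|K|$ at $y$.

For suitable $C$, the continuous function
$$w=\log\lambda+C\epsilon s^2$$
is therefore touched from below at every point by a smooth function whose Laplacian is nonnegative at that point. Hence $w$ is subharmonic.

Since $g(z)^{-1}\cdot\alpha(z)$ is flat, $\lambda=|g|^2=|k(\alpha(z))|^2$. Lemma 3 gives
$$\int_\Sigma w(z,\cdot)\le C\sigma(z)+C\epsilon s^2 .$$
The right side is $O(\epsilon)$ by (5), and tends to $0$ at the points of $I_{r_0}\setminus Z$. Lemma 4 now gives $\log\lambda\le C\epsilon s$ on $D_{r_0/4}^+\times\Sigma$.

The eigenvalues of $h$ are $\lambda^{\pm1}$. So on this set $h$ and $h^{-1}$ are bounded, and $\eta=h-1$ satisfies
$$|\eta|\le C\epsilon s,\qquad|\Delta_B\eta|\le C\big(|\nabla\eta|^2+\epsilon\big). \tag{8}$$

### Step 5. The gradient bound

We use the linear interior estimate on small balls,
$$|\nabla\eta(y)|\le C\Big(\varrho^{-1}\sup_{U_\varrho(y)}|\eta|+\varrho\sup_{U_\varrho(y)}|\Delta_B\eta|\Big).$$
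Let $y_0\in D_{r_1}^+\times\Sigma$, where $r_1\le r_0/8$ is small and will be fixed below. Put $\ell=s(y_0)/2$ and $U=U_\ell(y_0)$. Let
$$N=\max_{y\in\bar U}\ \operatorname{dist}(y,\partial U)\,|\nabla\eta(y)| .$$
Take an interior point $y$ where the maximum is attained. Apply the linear estimate with $\varrho=\theta\operatorname{dist}(y,\partial U)$, where $0<\theta\le\frac12$. On $U_\varrho(y)$ we have $|\nabla\eta|\le2N/\operatorname{dist}(y,\partial U)$ and $|\eta|\le C\epsilon\ell$. So (8) gives
$$N\le C'\big(\epsilon\ell/\theta+\theta N^2\big).$$
Taking $\theta=1/(2+2C'N)$ yields
$$N\le2C'\epsilon\ell\,(1+C'N)+N/2 .$$
Fix $r_1$ so that $2C'^2r_1\le\frac14$. Since $\epsilon\le1$, we get $N\le8C'\epsilon\ell$. Hence $|\nabla\eta(y_0)|\le8C'\epsilon$.

### Step 6. Conclusion

On $D_{r_1}^+\times\Sigma$, we now know that $\eta$ is Lipschitz and vanishes on $s=0$, and that $\nabla\eta$ and $\Delta_B\eta$ are $O(\epsilon)$. In a local frame, each entry of $\eta$ thus solves a scalar Poisson equation with right side $O(\epsilon)$ and zero boundary values on $s=0$.

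Boundary $W^{2,p}$ regularity [GT, Ch. 9] gives $\|\eta\|_{C^{1,1/2}}\le C\epsilon$ over a smaller half-disc. The right side of (7) is then $O(\epsilon)$ in $C^{0,1/2}$. Repeated use of the boundary Schauder estimates [GT, Ch. 6] gives, with $r=r_1/2$,
$$\|h-1\|_{C^m(\hat D_r^+\times\Sigma)}\le C_m\epsilon\quad\text{for all }m .$$

Put $A'=h^{1/2}\cdot B$. The transformation $gh^{-1/2}$ is unitary and takes $A'$ to $A$. The required bounds on $A'$ follow from those on $h$ and from (6). On $I_r\times\Sigma$ we have $h=1$, so the slices of $A'$ there are the flat connections $\beta(z)$, which represent $v(z)$. ∎

## 5. Regularity, removal of singularities, and compactness

**Corollary 5.**

1. *A matched pair of class $W^{1,p}_{\rm loc}$, $p>2$, is gauge equivalent to a smooth one.*
2. *A finite-energy matched pair on $D_R\setminus\{0\}$ is gauge equivalent to the restriction of a smooth matched pair on $D_R$.*

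*Proof.* In a local frame, a unitary $\gamma$ with $\gamma\cdot A=A'$ satisfies
$$d\gamma=\gamma A-A'\gamma. \tag{9}$$
So $\gamma$ is $W^{2,p}$ up to the boundary if $A$ and $A'$ are $W^{1,p}$, and smooth up to the boundary if they are smooth.

For part 1, it suffices to find smooth gauges locally. Indeed, by (9) they have smooth transition functions. They therefore define a smooth bundle which is continuously, hence smoothly, isomorphic to the given one.

By interior regularity, we can thus make $A$ smooth over $D_R^+\times\Sigma$. In the original gauge, $z\mapsto\alpha(z)\in L^p(\Sigma)$ is continuous up to $I_R$, by the Sobolev embedding in the two variables $s,t$. The $L^2$ distance to an orbit is gauge invariant, so the new pair is weakly matched. Each point of $I_R$ is the centre of a disc with energy less than $\hbar$. Theorem 2 supplies a smooth gauge there, and shows that $u$ is smooth.

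For part 2, the pair is weakly matched with $Z=\{0\}$. Apply Theorem 2 on a small disc about $0$. By (9), the resulting gauge transformation is smooth on $(\hat D_r^+\setminus\{0\})\times\Sigma$. Compose it with a radial compression $D_R\to D_r$ that is the identity near $0$. This gives the required gauge transformation on the whole punctured half-disc. ∎

**Proof of Theorem 1.** By Corollary 5 we may assume that the pairs are smooth. Take $\hbar\le\hbar_0$ from Theorem 2. Pass to a subsequence so that the measures $\frac12|du_i|^2$ and $\frac12|F_{A_i}|^2$ converge weakly to finite measures $\mu^-$ on $\hat D_R^-$ and $\mu^+$ on $\hat D_R^+\times\Sigma$.

Define the mass of a point of $D_R^-$ using $\mu^-$, and that of a point of $D_R^+\times\Sigma$ using $\mu^+$. Define the mass of $z\in I_R$ to be
$$\mu^-(\{z\})+\mu^+(\{z\}\times\Sigma).$$
Let $S$ consist of the points of mass at least $\hbar$. It is finite.

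If $z\in I_R\setminus S$, then on some disc about $z$ the pairs have energy less than $\hbar$ for all large $i$. By Theorem 2 and Arzelà–Ascoli, they are $C^\infty$-precompact modulo gauge over a smaller disc, up to the matching line. The gauge transformations are smooth up to the boundary by (9). At all other points outside $S$, the interior theory gives local precompactness.

Patching and a diagonal argument give the convergence in assertion 1, and the matching condition passes to the limit. Off $S$, the measures $\mu^\pm$ are the energy measures of the limit. Each element of $S$ carries additional mass at least $\hbar$, which is assertion 2. ∎

The limit extends smoothly over $S$, by Corollary 5 and interior removal of singularities.

## 6. The mean value inequality

For completeness we prove the other theorem stated in the introduction of [L]. Let $p$ lie in the closed right half-plane, let $R>0$ be arbitrary, and put $\Omega=\{|z-p|<R,\ s\ge0\}$. Let $A$ be ASD on $\Omega\times\Sigma$. Let $u$ be holomorphic on the mirror image of $\Omega$, and matched with $A$ along $\Omega\cap\{s=0\}$. By Corollary 5 we may take them smooth. Put
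$$e=e^++e^-,\qquad e^+=\tfrac12\int_\Sigma|F_A|^2,\qquad e^-(s,t)=\tfrac12|du(-s,t)|^2 .$$

**Theorem 6.** *There is $\hbar>0$ such that $\mathcal E:=\int_\Omega e<\hbar$ implies $e(p)\le8\,\mathcal E/R^2$.*

We prove the two inequalities
$$\Delta e\ge-Ce^2\ \text{ on }\Omega,\qquad|\partial_se|\le Ce^{3/2}\ \text{ on }s=0. \tag{10}$$
The first involves only $e$, which makes the integral estimates and Green's function analysis of [L] unnecessary. The second is in [L]; we derive it from Wente's inequality, in the manner of [MW]. The final scalar argument is standard; compare [W2].

**The Laplacian.** Put $b=b_t$, $\nabla_s=\partial_s+[\phi,\cdot\,]$ and $\nabla_t=\partial_t+[\psi,\cdot\,]$. Then $e^+=\|b\|^2+\|c\|^2$. The Bianchi identity and (1) give
$$\nabla_sb+*\nabla_tb=-d_\alpha c,\qquad\nabla_sc=-d_\alpha^*b,\qquad\nabla_tc=-*d_\alpha b. \tag{11}$$
Differentiating once more,
$$(\nabla_s^2+\nabla_t^2)b=(d_\alpha d_\alpha^*+d_\alpha^*d_\alpha)b+3*[b,c],\qquad(\nabla_s^2+\nabla_t^2)c=d_\alpha^*d_\alpha c-2*[b\wedge b].$$
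Hence $\frac12\Delta e^+\ge X^2-CT$, where
$$X^2=\|d_\alpha b\|^2+\|d_\alpha^*b\|^2+\|d_\alpha c\|^2,\qquad T=\int_\Sigma|c||b|^2 .$$

Ladyzhenskaya's inequality for the function $|b|$, Kato's inequality, and the Weitzenböck formula on $\Sigma$ give
$$\|b\|_{L^4}^2\le C\|b\|\big(\|\nabla^\alpha b\|+\|b\|\big),\qquad\|\nabla^\alpha b\|^2\le X^2+C\|b\|^2+CT .$$
Since $T\le\|c\|\,\|b\|_{L^4}^2$, it follows that
$$T\le Ce^+\big(X+\sqrt T+\|c\|\big).$$

We claim that $\|c\|\le C(X+e^+)$. If $\|c\|=\|F_\alpha\|$ is below a small fixed constant, then Uhlenbeck's weak compactness theorem on the closed surface $\Sigma$ [U] makes $\alpha$ close in $L^4$ to $\mathcal K$, modulo gauge. Flat connections are irreducible, so $\|c\|\le C\|d_\alpha c\|$. Otherwise $\|c\|\le C\|c\|^2$. This proves the claim.

Absorbing the term with $\sqrt T$ now gives $T\le Ce^+(X+e^+)$. Therefore $\Delta e^+\ge-C(e^+)^2$. The inequality $\Delta e^-\ge-C(e^-)^2$ is the usual Bochner inequality for holomorphic curves [MS, §4.3].

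**The normal derivative.** Put $\omega(a,a')=\int_\Sigma\langle a\wedge a'\rangle$. Along $s=0$ the slices are flat. After a $t$-dependent gauge transformation, we may assume that $a=\partial_t\alpha$ is $\alpha$-harmonic there.

Then $a$ represents $\partial_tu$. The harmonic part of $\partial_ta$ represents the Levi-Civita derivative of $\partial_tu$ along the line. Using (11) with $c=0$, and the Cauchy–Riemann equation for $u$, we obtain on $s=0$
$$\partial_se^+=2\omega(b,\nabla_tb),\qquad\partial_se^-=-2\omega(a,\partial_ta).$$
We also have
$$b=a-d_\alpha\psi,\qquad\nabla_tb=\partial_ta-d_\alpha\partial_t\psi+[\psi,a+b],\qquad d_\alpha b=0,\qquad d_\alpha\partial_ta=-[a\wedge a].$$
Integration by parts on $\Sigma$ gives
$$\tfrac12\partial_se=\omega\big(b,[\psi,a+b]\big)-\int_\Sigma\langle\psi,[a\wedge a]\rangle .$$
The right side is a linear combination of integrals $\int\langle\psi,[b_1\wedge b_2]\rangle$ with $b_1,b_2\in\{a,d_\alpha\psi\}$.

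Hodge theory and compactness of $M$ give
$$\|a\|_{L^\infty}+\|\psi\|+\|d_\alpha\psi\|\le C\|b\| .$$
So each integral containing $a$ is $O(\|b\|^3)$. For the remaining integral, use a partition of unity and local parallel frames, together with Wente's inequality [We]:
$$\Big|\int_{\mathbb R^2}f_1\,df_2\wedge df_3\Big|\le C\prod_{i=1}^3\|df_i\|_{L^2},\qquad f_i\in C_c^\infty(\mathbb R^2).$$
This integral is also $O(\|b\|^3)$, which proves (10).

**The scalar argument.** Extend $e$ evenly in $s$ to the disc $|z-p|<R$. Its integral is then at most $2\mathcal E$. By shrinking $R$ and passing to the limit, we may assume that $e$ is continuous on the closed disc. We may also assume $e(p)>0$.

Let $z_0$ maximize $(R-|z-p|)^2e(z)$. Put $P=\sqrt{e(z_0)}$ and $\ell=(R-|z_0-p|)/2$. On the disc $|z-z_0|\le\ell$ we have $e\le4P^2$. By (10), for a fixed constant $C'$ the function
$$e+C'\big(P^4|z-z_0|^2+P^3|s|\big)$$
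is subharmonic there in the sense of distributions. So for $0<r\le\ell$,
$$P^2\le\frac{2\mathcal E}{\pi r^2}+C'\big(P^4r^2+P^3r\big).$$
Fix $\kappa>0$ with $C'(\kappa^2+\kappa)\le\frac12$, and take $r=\min(\ell,\kappa/P)$. Then $P^2r^2\le2\mathcal E$. If $\mathcal E<\kappa^2/2$, this forces $r=\ell$. Hence
$$R^2e(p)\le4\ell^2P^2\le8\,\mathcal E .\qquad∎$$
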